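\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Open Question}

\newcommand{\sot}{{\sf S}^1_2}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Pm}{\mathcal P}
\newcommand{\nrhd}{\ntriangleright}
\newcommand{\gn}[1]{\ulcorner #1\urcorner}
\renewcommand{\phi}{\varphi}

\title[Solovay's Theorem for interpreter logics]{Solovay's Theorem for Interpreter Logics\\
{\footnotesize A Short Proof, without Effectivity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An interpreter of a finitely axiomatised theory $X$ over a base theory $U$ is a weakest sentence $C$ such that $U+C$ interprets $X$. Interpreters behave like consistency statements and give rise to modal logics. Visser proved Solovay's completeness theorem for these logics, assuming that the base is sequential and that interpreters can be computed.

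We give a short proof, which does not use the second assumption. Interpreters are read as the diamond of a Kripke frame of models. One Rosser argument yields a dichotomy for this frame. Both L\"ob's Principle and completeness follow from the dichotomy, the latter by induction on the height of a countermodel.
\end{abstract}

\maketitle

\section{Introduction}
Interpreters are a substitute for consistency statements, proposed by Harvey Friedman, whose definition makes no mention of G\"odel numbers. An interpreter of a finitely axiomatised theory $X$ over a base theory $U$ is a weakest sentence $C$ such that $U+C$ interprets $X$. The base is \emph{Friedman-reflexive} when every $X$ has an interpreter over it.

Visser \cite{fr} attaches a modal logic $\Lambda_K$ to each interpretation $K$ of a Friedman-reflexive base in a finitely axiomatised theory $A$. In this logic, interpreters have the role that consistency statements have in provability logic. His development culminates in an analogue of Solovay's completeness theorem \cite{sol}. We prove it in the following form, where $d(K)$ is the least $\alpha\leq\infty$ such that $A$ proves $\Box^\alpha\bot$.

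\begin{theorem}\label{main}
Let $U$ be sequential and Friedman-reflexive, let $A$ be finitely axiomatised, and let $K:A\rhd U$. Then $\Lambda_K={\sf GL}+\Box^{d(K)}\bot$.
\end{theorem}

This is Theorem~10.16 of \cite{fr} with one hypothesis removed: there, an interpreter of $X$ has to be computable from $X$.\footnote{Numbers and comparisons refer to the arXiv version of \cite{fr} of November 2021.} As in \cite{fr}, the base need not be recursively enumerable, $A$ need not be sequential, and $K$ need not be faithful.

\begin{remark}
No result of \cite{fr} is used, and no version of Solovay's Theorem. Apart from textbook material, we rely on two classical facts about sequential models, stated in Theorem~\ref{facts}. Both are also part of the background of Visser's proof. Neither concerns Friedman-reflexivity or modal logic.
\end{remark}

\subsection{A Guide for the Reader}
Section~\ref{ideas} describes the method and its sources. The proof of Theorem~\ref{main} occupies Sections~\ref{basics}--\ref{logic}. Section~\ref{seqmain} contains a by-product, and Appendix~\ref{imports} lists the imported results.

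\section{The Ideas behind the Proof}\label{ideas}

\subsection{Avoiding Self-referential Interpreters}
Solovay's sentences speak about their own consistency. To imitate them, one has to take the interpreter of a theory that is still under construction. This is where Visser needs effectivity.

We take interpreters only of theories that have already been constructed. Given sentences $B_1,\dots,B_k$, an ordinary Rosser fixed point provides mutually exclusive sentences $G_1,\dots,G_k$ such that $A$ proves
\[
\bigwedge_i\Diamond(B_i\wedge G_i)\;\vee\;\bigvee_i\,(G_i\wedge\Box G_i\wedge\Box\neg B_i).
\]
To simulate a node $a$ of a finite Kripke model, we take one $B_i$ for each node $b_i$ above $a$, and let it say `my height is that of $b_i$'. A model of $A$ with the height of $a$ satisfies the first disjunct, so it sees a copy of each $b_i$. A lower model satisfies the second, which hands it over, with all its successors, to the simulation of a single $b_i$.

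\subsection{Earlier Work}
Henk \cite{henk} treats the models of {\sf PA}, with an internal model relation, as a Kripke frame, and presents Solovay's construction as a bisimulation. We adopt this viewpoint. The sentences $G_i$ are of the kind used by Mostowski \cite{most} and Kripke \cite{krip} to extend Rosser's Theorem.

Our completeness argument is closest to that of Pakhomov \cite{pakh} for {\sf PA}. He too stratifies by the sentences $\Box^n\bot$ and chooses a successor at each node by exclusive $\Sigma_1$-sentences. His sentences are explicit, and their analysis rests on a formalised theorem on injecting inconsistencies. Allowing a Rosser fixed point makes that theorem unnecessary. The recent proof of Becker and Sierra Miranda \cite{bsm}, for theories extending {\sf EA}, retains Solovay's construction and replaces the countermodel by a failed proof search.

\section{Basics}\label{basics}

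\subsection{Definitions}
Signatures are finite. Translations and interpretations have no parameters, and may be multi-dimensional and piece-wise. We write $V\rhd W$ when $V$ interprets $W$. A finitely axiomatised theory is identified with the conjunction of its axioms, including those for identity and a non-empty domain. A theory is \emph{sequential} if it interprets adjunctive set theory, preserving domain and identity. Such a theory interprets Buss's $\sot$. A \emph{sequential model} is a model of a sequential theory.

The structure $\M^\tau$ defined in $\M$ by a translation $\tau$ is an \emph{internal model} of $\M$. We identify isomorphic structures. As translations compose, an internal model of an internal model of $\M$ is an internal model of $\M$. We write $\M\rhd X$ when some internal model of $\M$ satisfies $X$.

Let $X$ be finitely axiomatised. A $U$-sentence $C$ is an \emph{interpreter} of $X$ over $U$ if, for every $U$-sentence $B$,
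\[ (U+B)\rhd X\quad\text{iff}\quad U+B\vdash C. \]
From now on, $U$ is Friedman-reflexive and $C_X$ is an arbitrarily chosen interpreter of $X$. We fix a finitely axiomatised $A$ and an interpretation $K:A\rhd U$. For $A$-sentences $B$, we put
\[ \Diamond B:=(C_{A+B})^K,\qquad \Box B:=\neg\Diamond\neg B. \]
An assignment $\sigma$ of $A$-sentences to the propositional variables thus extends to a translation $\phi\mapsto\phi^\sigma$ of modal formulas. The \emph{interpreter logic} $\Lambda_K$ consists of the $\phi$ such that $A\vdash\phi^\sigma$ for every $\sigma$. The logic {\sf GL} is {\sf K}4 plus L\"ob's Principle $\Box(\Box p\to p)\to\Box p$. We read $\Box^0\bot$ as $\bot$ and $\Box^\infty\bot$ as $\top$.

\subsection{The Frame of Models}
A \emph{world} is a countable model of $A$. A world $\N$ is a \emph{successor} of a world $\M$ if it is an internal model of $\M^K$. This relation is transitive, since $\N^K$ is internal to $\N$.

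\begin{lemma}\label{frame}
A world satisfies $\Diamond B$ iff one of its successors satisfies $B$.
\end{lemma}

\begin{proof}
It suffices to show that a model $\Pm$ of $U$ satisfies $C_X$ iff $\Pm\rhd X$. One direction holds because $(U+C_X)\rhd X$. For the other, suppose $\Pm\models X^\tau$. Since $(U+X^\tau)\rhd X$, we have $U+X^\tau\vdash C_X$, so $\Pm\models C_X$.
\end{proof}

Consequently, $\Lambda_K$ is a normal modal logic containing {\sf K}4.

\subsection{Number Systems}
A \emph{number system} of a model $\Pm$ is an internal model of $\Pm$ that satisfies $\sot$. A \emph{cut} of a model of $\sot$ is an initial segment closed under the operations of $\sot$. A $\Sigma_1$-sentence that holds in a cut holds in the whole model.

A \emph{restricted refutation} of $X$ is a derivation of a contradiction from $X$ in which no formula has a greater depth of quantifier alternations than $X$. Let ${\sf ref}(p,x)$ be the usual $\Delta^{\sf b}_1$-formula for `$p$ is a restricted refutation of $x$', and let ${\sf Ref}(X)$ be $\exists p\,{\sf ref}(p,\gn X)$. Every inconsistent $X$ has a restricted refutation. For this, and for the next theorem, see Appendix~\ref{imports}.

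\begin{theorem}[Classical facts]\label{facts}
Let $\Pm$ be a sequential model.
\begin{enumerate}[a.]
\item For any two number systems of $\Pm$, there is a number system of $\Pm$ that is isomorphic to a cut of each.
\item For finitely axiomatised $X$, we have $\Pm\nrhd X$ iff ${\sf Ref}(X)$ holds in every number system of $\Pm$.
\end{enumerate}
\end{theorem}

\section{Rosser Sentences in Sequential Models}\label{rosser}
This section contains the only fixed point construction of the paper. We call an $A$-sentence \emph{consistent} if it is consistent with $A$.

\begin{theorem}\label{race}
Let $\mu:A\rhd\sot$, and let $B_1,\dots,B_k$ be $A$-sentences. There are arithmetical sentences $S_1,\dots,S_k$, mutually exclusive over $\sot$, such that the following holds for $G_i:=S_i^\mu$.
\begin{enumerate}[a.]
\item If every $B_i$ is consistent, then so is every $B_i\wedge G_i$.
\item Let $\Pm$ be a sequential model. Either $\Pm\rhd(A+B_i+G_i)$ for all $i$, or there is an $i$ such that $S_i$ holds in all number systems of $\Pm$ and $\Pm\nrhd(A+B_i)$.
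\end{enumerate}
\end{theorem}

\begin{proof}
Let ${\sf first}_i(x_1,\dots,x_k)$ be the $\Sigma_1$-formula
\begin{multline*}
\exists p\,\Big({\sf ref}(p,x_i)\wedge\bigwedge_{j<i}\forall q\,(|q|\leq|p|\to\neg\,{\sf ref}(q,x_j))\\
\wedge\bigwedge_{j>i}\forall q\,(|q|<|p|\to\neg\,{\sf ref}(q,x_j))\Big).
\end{multline*}
It says that $x_i$ has the shortest refutation, ties going to the least index. The simultaneous Fixed Point Lemma gives sentences $S_i$ such that
\[
\sot\vdash S_i\leftrightarrow{\sf first}_i(\gn{X_1},\dots,\gn{X_k}),\quad\text{where } X_j:=A\wedge B_j\wedge S_j^\mu .
\]
Provably in $\sot$, the $S_i$ exclude each other and $S_i$ implies ${\sf Ref}(X_i)$. By length minimisation, $\sot$ also proves ${\sf Ref}(X_j)\to\bigvee_iS_i$, for each $j$.

Ad (a). Suppose that some $X_j$ is inconsistent. Then ${\sf Ref}(X_j)$ is true, and hence so is some $S_i$. It follows that $X_i$ is inconsistent and, by $\Sigma_1$-completeness, that $A\vdash G_i$. So $B_i$ is inconsistent.

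Ad (b). Suppose $\Pm\nrhd X_j$. By Theorem~\ref{facts}(b), each number system of $\Pm$ satisfies ${\sf Ref}(X_j)$, and therefore exactly one $S_i$. The index $i$ is the same for any two number systems: by Theorem~\ref{facts}(a) they have a number system as a common cut, and the $S_i$ that holds there holds in both.

For this $i$, all number systems of $\Pm$ satisfy ${\sf Ref}(X_i)$, so $\Pm\nrhd X_i$. If $\N$ were an internal model of $\Pm$ satisfying $A+B_i$, then $\N^\mu$ would be a number system of $\Pm$. So $\N$ would satisfy $G_i$, and hence $X_i$. Thus $\Pm\nrhd(A+B_i)$.
\end{proof}

\begin{corollary}[Dichotomy]\label{dich}
Let $U$ be sequential, and let $B_1,\dots,B_k$ be $A$-sentences. There are $A$-sentences $G_1,\dots,G_k$, mutually exclusive over $A$, such that every world satisfies one of the following:
\begin{enumerate}[\upshape(I)]
\item $\Diamond(B_i\wedge G_i)$, for all $i$;
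\item $G_i\wedge\Box G_i\wedge\Box\neg B_i$, for some $i$.
\end{enumerate}
Moreover, if every $B_i$ is consistent, then so is every $B_i\wedge G_i$.
\end{corollary}

\begin{proof}
Take $\nu:U\rhd\sot$, and let $\mu$ be its composite with $K$, so that $\M^\mu=(\M^K)^\nu$. Apply Theorem~\ref{race}, with $\Pm:=\M^K$ for a given world $\M$. The structure $\M^\mu$ is a number system of $\Pm$, and so is $\N^\mu$ for every successor $\N$ of $\M$. Hence, by Lemma~\ref{frame}, the two alternatives of (b) give (I) and (II).
\end{proof}

\section{The Interpreter Logic of a Sequential Base}\label{logic}
In this section, $U$ is sequential.

\subsection{Soundness}
We derive L\"ob's Principle from the case $k=2$ of the Dichotomy. The device of adding $\neg\Diamond D$, for a consistent $D$ that is too strong to be interpreted, comes from the proof of \cite[Theorem~10.12]{fr}.

\begin{theorem}\label{lob}
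$\Lambda_K$ contains {\sf GL}.
\end{theorem}

\begin{proof}
Suppose that L\"ob's Principle fails. Then some sentence $B:=\Diamond F\wedge\Box(F\to\Diamond F)$ is consistent. By transitivity, $A\vdash B\to\Diamond B$.

The $A$-sentences $D$ with $(A+B)\rhd(A+D)$ are consistent and form a recursively enumerable set. The set of all consistent sentences is not recursively enumerable, since $A$ is consistent and interprets $\sot$, and is therefore undecidable. So there is a consistent $D$ with $(A+B)\nrhd(A+D)$. Since $(A+\Diamond D)\rhd(U+C_{A+D})\rhd(A+D)$, we have $A+B\nvdash\Diamond D$. Put $B_1:=B\wedge\neg\Diamond D$ and $B_2:=D$. Using transitivity again, we find:
\begin{equation}\label{bad}
B_1\text{ and }B_2\text{ are consistent, and }A\vdash B_1\to(\Diamond B_1\wedge\neg\Diamond B_2).
\end{equation}

Apply the Dichotomy to $B_1,B_2$, and take a world satisfying $B_1\wedge G_1$. It satisfies $\neg\Diamond B_2$, so (I) fails. Hence (II) holds, with $i=1$ because the $G_i$ are exclusive. But $\Box\neg B_1$ contradicts $\Diamond B_1$.
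\end{proof}

\subsection{Completeness}
The \emph{height} $h(\M)$ of a world is the least $n$ with $\M\models\Box^{n+1}\bot$, or $\infty$ if there is none. The successors of a world of finite height have smaller height. The worlds of height $n$ are defined by $H_n:=\Box^{n+1}\bot\wedge\neg\Box^n\bot$. L\"ob's Principle for $\Box^n\bot$ makes $\Box\neg H_n$ equivalent to $\Box^{n+1}\bot$, so
\begin{equation}\label{height}
\M\models\Diamond H_n\quad\text{iff}\quad h(\M)>n.
\end{equation}
For a node $a$ of a finite strict partial order $\prec$, let $h(a)$ be the greatest $n$ for which there is a chain $a\prec a_1\prec\dots\prec a_n$.

\begin{lemma}\label{sim}
For each node $a$, there is a function $f_a$ from the worlds of height at most $h(a)$ to the nodes $c\succeq a$ such that:
\begin{enumerate}[i.]
\item each fibre of $f_a$ is defined by an $A$-sentence;
\item if $h(\M)=h(a)$, then $f_a(\M)=a$;
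\item $f_a$ maps the successors of $\M$ onto $\{c\mid f_a(\M)\prec c\}$, for each $\M$ in its domain.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $h(a)$. If $h(a)=0$, the constant function works. Otherwise, let $b_1,\dots,b_k$ be all the nodes strictly above $a$, and apply the Dichotomy to $B_i:=H_{h(b_i)}$.

Suppose $h(\M)<h(a)$. Some $b_j$ has height $h(a)-1$, so (I) fails in $\M$, by \eqref{height}. Hence $\M$ satisfies exactly one $G_i$, and for this $i$ it satisfies $\Box G_i$ and $\Box\neg B_i$. The latter means $h(\M)\leq h(b_i)$. We may therefore define
\[
f_a(\M):=\begin{cases}
a&\text{if }h(\M)=h(a),\\
f_{b_i}(\M)&\text{if }h(\M)<h(a)\text{ and }\M\models G_i.
\end{cases}
\]
Condition (ii) is immediate, and (i) follows from the induction hypothesis because the cases are defined by sentences.

We check (iii). In the second case, all successors of $\M$ satisfy $G_i$. So $f_a$ agrees with $f_{b_i}$ on $\M$ and its successors, and the induction hypothesis applies. In the first case, the successors of $\M$ have height below $h(a)$, so they are mapped to nodes strictly above $a$. By \eqref{height}, $\M$ satisfies every $\Diamond B_i$, so (II) fails. Thus (I) holds: for each $i$, some successor $\N$ has height $h(b_i)$ and satisfies $G_i$. Then $f_a(\N)=f_{b_i}(\N)=b_i$.
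\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $d:=d(K)$. By Theorem~\ref{lob} and the definition of $d$, the logic $\Lambda_K$ contains ${\sf GL}+\Box^d\bot$.

Suppose that $\phi$ is not in ${\sf GL}+\Box^d\bot$. Then ${\sf GL}\nvdash\Box^d\bot\to\phi$. So there is a Kripke model on a finite strict partial order, with a node $a$ such that $h(a)<d$ and $a\nVdash\phi$. Let $\sigma(p)$ be the disjunction of sentences defining the fibres of $f_a$ over the nodes that force $p$. For all $\M$ in the domain of $f_a$, induction on $\psi$ gives
\[ \M\models\psi^\sigma\quad\text{iff}\quad f_a(\M)\Vdash\psi. \]
The modal step is Lemma~\ref{frame} together with Lemma~\ref{sim}(iii).

Since $h(a)<d$, the theory $A$ does not prove $\Box^{h(a)}\bot$. So some world has height at least $h(a)$. By \eqref{height}, some world $\M$ has height exactly $h(a)$. Then $f_a(\M)=a$, so $\M\not\models\phi^\sigma$, and $\phi\notin\Lambda_K$.
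\end{proof}

\section{When the Main Theory is Sequential}\label{seqmain}
Theorem~10.13 of \cite{fr} yields {\sf GL} when either $U$ or $A$ is sequential. The first case is our Theorem~\ref{lob}. The second is not needed for Theorem~\ref{main}, but the same method proves it.

\begin{theorem}
If $A$ is sequential, then $\Lambda_K$ contains {\sf GL}.
\end{theorem}

\begin{proof}
Suppose not. We obtain \eqref{bad} as before, since its derivation used sequentiality only to see that $A\rhd\sot$. Take $\tau:(U+C_{A+B_1})\rhd(A+B_1)$ and $\nu:A\rhd\sot$. For every world $\M\models B_1$, the structure $\M':=(\M^K)^\tau$ is a successor of $\M$ satisfying $B_1$. Define $\mu:A\rhd\sot$ by cases, so that $\M^\mu$ is $(\M')^\nu$ if $\M\models B_1$, and $\M^\nu$ otherwise.

Apply Theorem~\ref{race} to $\mu,B_1,B_2$, and take a world $\M\models B_1\wedge G_1$. The model $\M'$ is sequential, and $\M'\nrhd(A+B_2)$ because $\M\models\neg\Diamond B_2$. So the second alternative of (b) holds for $\M'$. Its index is $1$, as $S_1$ holds in the number system $(\M')^\nu$. Thus $\M'\nrhd(A+B_1)$, although $\M'$ is itself a model of $A+B_1$.
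\end{proof}

\section{Concluding Remarks}

\subsection{What has been Saved}
The proof in \cite{fr} passes through the following steps.
\begin{itemize}
\item A characterisation of the sequential Friedman-reflexive theories, in several forms (Theorems~10.1, 10.2, 10.5 and 10.6).
\item An expansion of the language by a predicate for the intersection of all definable cuts, and the fact that this intersection satisfies {\sf EA}.
\item Fixed point lemmas for that expansion, which use effectivity (Theorems~10.14 and 10.18).
\item A verification of the Guaspari--Solovay logic ${\sf R}^-$, using formalised $\Sigma_1$-completeness, and of the Solovay equations (Theorems~10.17 and 10.19).
\item The embedding theorem of de Jongh, Jumelet and Montagna \cite{djm}.
\end{itemize}
Theorem~\ref{race} and Lemma~\ref{sim} replace all of these. The proof of L\"ob's Principle without effectivity in \cite{fr} also invokes a theorem from \cite{faith} on the existence of $\Sigma_1$-sound interpretations, which we do not need.

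\subsection{Beyond Sequential Bases}
Our completeness proof compares the number systems of different successors of $\M$ inside the sequential model $\M^K$. If only $A$ is sequential, this comparison is not available.

\begin{question}
Does the conclusion of Theorem~\ref{main} hold when $A$ is sequential and $U$ is merely Friedman-reflexive?
\end{question}

\appendix

\section{Imported Results}\label{imports}
We use the following textbook results. The theory $\sot$ is finitely axiomatisable, proves the true $\Sigma_1$-sentences, has the simultaneous Fixed Point Lemma, and proves that a non-empty $\Sigma^{\sf b}_1$-definable set has an element of minimal length. Every consistent theory that interprets it is undecidable. See \cite{buss,hp}. The logic {\sf GL} is complete for Kripke models on finite strict partial orders. This is due to Segerberg; see \cite{bool}.

Theorem~\ref{facts} restates three standard theorems in terms of models. Let $\rho$ measure the depth of quantifier alternations, as in \cite[Section~2]{small}. Let ${\sf con}_n(X)$ say that no contradiction can be derived from $X$ using only formulas of $\rho$-complexity at most $n$. So $\neg\,{\sf Ref}(X)$ is ${\sf con}_{\rho(X)}(X)$.

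\begin{theorem}[Pudl\'ak \cite{pud}]\label{a1}
Let $N_0$ and $N_1$ be interpretations of $\sot$ in a sequential theory $V$. There are $V$-definable cuts of $N_0$ and $N_1$ that satisfy $\sot$ and are, provably in $V$, definably isomorphic.
\end{theorem}

\begin{theorem}[Interpretation Existence; see \cite{iel}]\label{a2}
For finitely axiomatised $X$, we have $(\sot+{\sf con}_{\rho(X)}(X))\rhd X$.
\end{theorem}

\begin{theorem}[Local reflexivity; see \cite{pud} and {\cite[Section~2]{small}}]\label{a3}
If $V$ is finitely axiomatised and sequential, then $V\rhd(\sot+{\sf con}_n(V))$ for every $n$.
\end{theorem}

Applied to the standard model, Theorem~\ref{a2} shows that a theory without a restricted refutation is consistent.

\begin{proof}[Derivation of Theorem~\ref{facts}]
Let $V_0$ be a finitely axiomatised sequential theory true in $\Pm$. For (a), apply Theorem~\ref{a1} to $V_0$ plus the statement that the two given translations define models of $\sot$.

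For (b), if some number system of $\Pm$ satisfies $\neg\,{\sf Ref}(X)$, then $\Pm\rhd X$ by Theorem~\ref{a2}. Conversely, suppose $\Pm\models X^\tau$, and put $V:=V_0+X^\tau$. Translating derivations by $\tau$ takes polynomial time and raises their $\rho$-complexity by at most a constant. So $\sot\vdash{\sf con}_n(V)\to\neg\,{\sf Ref}(X)$ for sufficiently large $n$. Theorem~\ref{a3} now supplies a number system of $\Pm$ satisfying $\neg\,{\sf Ref}(X)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bsm} J.~Becker and B.~Sierra Miranda, \emph{Solovay's construction via proof search}, arXiv:2611.17165, 2026.

\bibitem{bool} G.~Boolos, \emph{The Logic of Provability}, Cambridge University Press, 1993.

\bibitem{buss} S.~R. Buss, \emph{Bounded Arithmetic}, Bibliopolis, Naples, 1986.

\bibitem{hp} P.~H\'ajek and P.~Pudl\'ak, \emph{Metamathematics of First-Order Arithmetic}, Springer, 1993.

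\bibitem{henk} P.~Henk, \emph{Kripke models built from models of arithmetic}, ILLC Report PP-2014-01, University of Amsterdam, 2014.

\bibitem{djm} D.~de Jongh, M.~Jumelet, and F.~Montagna, \emph{On the proof of Solovay's theorem}, Studia Logica 50 (1991), 51--69.

\bibitem{krip} S.~A. Kripke, \emph{``Flexible'' predicates of formal number theory}, Proceedings of the American Mathematical Society 13 (1962), 647--650.

\bibitem{most} A.~Mostowski, \emph{A generalization of the incompleteness theorem}, Fundamenta Mathematicae 49 (1961), 205--232.

\bibitem{pakh} F.~Pakhomov, \emph{Solovay's completeness without fixed points}, arXiv:1703.10262, 2017.

\bibitem{pud} P.~Pudl\'ak, \emph{Cuts, consistency statements and interpretations}, Journal of Symbolic Logic 50 (1985), 423--441.

\bibitem{sol} R.~M. Solovay, \emph{Provability interpretations of modal logic}, Israel Journal of Mathematics 25 (1976), 287--304.

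\bibitem{faith} A.~Visser, \emph{Faith \& falsity}, Annals of Pure and Applied Logic 131 (2005), 103--131.

\bibitem{iel} A.~Visser, \emph{The interpretation existence lemma}, in: Feferman on Foundations, Outstanding Contributions to Logic 13, Springer, 2018, 101--144.

\bibitem{small} A.~Visser, \emph{The small-is-very-small principle}, Mathematical Logic Quarterly 65 (2019), 453--478; arXiv:1805.01178.

\bibitem{fr} A.~Visser, \emph{Friedman-reflexivity: interpreters as consistoids}, arXiv:2111.14413, 2021. Published as \emph{Friedman-reflexivity}, Annals of Pure and Applied Logic 173 (2022), 103160.

\end{thebibliography}

\end{document}
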